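# A short proof of the rationality theorem for groups of order 243

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chu, Hoshi, Hu and Kang proved that, given enough roots of unity, Noether's problem has a positive answer for every group of order 243 outside the isoclinism families $\Phi_7$ and $\Phi_{10}$. We give a short proof that quotes no rationality theorem. Each of the two difficult families reduces to one equation that is linear in one variable: a quadric for the extraspecial groups, and a cubic for the family $\Phi_6$.

## 1. Introduction

Let a finite group $G$ act on $k(x_g:g\in G)$ by $h\cdot x_g=x_{hg}$, and let $k(G)$ be the fixed field. Noether's problem asks whether $k(G)$ is rational, that is, purely transcendental, over $k$. The groups of order 243 form ten isoclinism families $\Phi_1,\dots,\Phi_{10}$ [Ja].

**Theorem** (Chu, Hoshi, Hu and Kang [CHHK, Theorem 1.13]). *Let $G$ have order $243$ and exponent $e$. Let $k$ be a field that has characteristic $3$ or contains a primitive $e$-th root of unity. If the unramified Brauer group of $\mathbb C(G)$ vanishes and $G\notin\Phi_7$, then $k(G)$ is rational over $k$.*

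Hoshi, Kang and Yamasaki [HKY] later showed that $\mathbb C(G)$ is not rational for $G\in\Phi_7$, so the exception is necessary.

### The known proof

The only proof I know is the original one, on which [HKY] also relies. It quotes theorems of Fischer [Fi] and Kang [Ka1, Ka2] for all the relevant families except $\Phi_5$ and $\Phi_6$. Michailov [Mic] also treats $\Phi_2,\Phi_3,\Phi_4,\Phi_9$.

The main work of [CHHK] lies in the two remaining families. For $\Phi_5$ it uses nine successive changes of variables and two auxiliary results on projective actions. For $\Phi_6$ it uses eight changes of variables for one group, and then adapts the calculation to the six others.

### What is new

- **The family $\Phi_5$ is treated by a different method.** We conjugate the clock and shift matrices by a generic $3\times3$ matrix. The required generators are ratios of coordinates of these two conjugates. They are selected using only a characteristic polynomial and the rank of a linear system.
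- **The seven groups of $\Phi_6$ are treated at once, by one cubic identity.** We take the same intermediate quotient as [CHHK], and we too finish by eliminating a variable that occurs linearly. The gain comes from coordinates in which every group generator acts by a cyclic shift or by scalars.

The other families take a few lines each, by standard lattice arguments (compare [Ma, CK, Ka1]). We include them so that Kang's theorems are not needed.

### What is quoted

Besides textbook algebra, we use two facts about the groups. Both are also inputs to [CHHK].

First, $\mathbb C(G)$ has nonzero unramified Brauer group when $G\in\Phi_{10}$ ([Mo]; [HKK, Theorem 2.3]). This serves only to translate the hypothesis: we prove rationality for every $G\notin\Phi_7\cup\Phi_{10}$.

Second, by the classification ([Ja, pp. 619–621]; see also [CHHK, §§3, 6]), every such $G$ has one of the following four forms. We write $[x,y]=x^{-1}y^{-1}xy$.

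**(A)** ($\Phi_1,\Phi_2,\Phi_3,\Phi_4,\Phi_9$.) $G$ has an abelian normal subgroup of index 3.

**(B)** ($\Phi_8$.) $G=\langle\sigma,\tau\mid\sigma^{27}=\tau^9=1,\ \tau^{-1}\sigma\tau=\sigma^7\rangle$. Inverting $\tau$ gives the usual presentation, with $4$ in place of $7$.

**(C)** ($\Phi_5$.) $G$ is extraspecial. It has generators $g_1,h_1,g_2,h_2$ and a central generator $z$ of order 3. The remaining defining relations say that generators with different subscripts commute, and that
$$[h_1,g_1]=[h_2,g_2]=z,\qquad g_1^3=g_2^3=h_2^3=1,\qquad h_1^3=z^\varepsilon\quad(\varepsilon=0\text{ or }1).$$

**(D)** ($\Phi_6$.) $G=\langle g,h\rangle$. The elements $c=[h,g]$, $z=[c,g]$, $w=[c,h]$ generate an elementary abelian group of order 27. The centre is $\langle z,w\rangle$, and it contains $g^3$ and $h^3$.

## 2. Tools

The two lemmas in this section are classical. The first goes back to Miyata [Miy]; see also [AHK].

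**Lemma 1.** *Let a finite group $G$ act on a rational function field $L(x)$, with $gL=L$ and $gx\in Lx+L$ for all $g\in G$. Then $L(x)^G$ is rational over $L^G$.*

*Proof.* The polynomial $\prod_g gx$ is invariant, so there is an invariant $f\in L[x]$ of least positive degree. When an invariant polynomial is divided by $f$, the quotient and remainder are unique, hence invariant. The remainder therefore lies in $L^G$. By induction on the degree, $L[x]^G=L^G[f]$. Every invariant fraction can be written with an invariant denominator, so $L(x)^G=L^G(f)$. ∎

In characteristic 3, the regular representation of a 3-group is triangular in a suitable basis. Applying Lemma 1 to one basis vector at a time proves the Theorem in that case. (This case is due to Kuniyoshi and Gaschütz [Ga].)

From now on, $\operatorname{char}k\ne3$ and $k$ contains a primitive $e$-th root of unity. Fix a primitive cube root of unity $\zeta\in k$.

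Call $f$ a *semi-invariant* if $gf\in kf$ for all $g\in G$. Every case will end with the following form of Fischer's theorem.

**Fischer's criterion.** *Let $G$ act by $k$-automorphisms on a field $F$ of transcendence degree $n$ over $k$. If $F$ is generated over $k$ by $n$ semi-invariants, then $F^G$ is rational over $k$.*

Indeed, the generators are algebraically independent, and Lemma 1 applies to each in turn.

For a family $u$ of field elements, not all zero, let $R(u)$ be the field generated over $k$ by their ratios. Identify $kG$ with the span of the variables $x_g$. For a subspace $V\subset kG$, let $k(V)$ be the field it generates.

**Lemma 2** (no-name lemma). *Let $V=V_1\oplus\dots\oplus V_r\subset kG$ be a faithful module, where the $V_i$ are nonzero submodules. Let $K$ be the compositum of the fields $R(V_i)$. Then $k(G)$ is rational over $k(V)^G$, and $k(V)^G$ is rational over $K^G$.*

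*Proof.* By Maschke's theorem, $kG=V\oplus W$ for some submodule $W$. Since $G$ acts faithfully on $k(V)$, Galois descent gives a $G$-invariant basis of the $k(V)$-span of $W$. This basis is algebraically independent over $k(V)$ and generates the whole field over it. The first claim follows.

For the second, choose nonzero $v_i\in V_i$. These are algebraically independent over $K$, generate $k(V)$ over $K$, and satisfy $gv_i\in Kv_i$. Apply Lemma 1 to each in turn. ∎

We also use three elementary observations. Indices of triples are read modulo 3.

**Cube roots.** Suppose $C(u)=1$ for a cubic form $C$ over $k$. Then $k(u)$ is obtained from $R(u)$ by adjoining one cube root. Indeed, if $u_i\ne0$, then $k(u)=R(u)(u_i)$ and $u_i^{-3}=C(u/u_i)\in R(u)$.

**Fourier transform.** For a triple $u$, define the triple $\hat u$ by
$$u_i=\hat u_0+\zeta^i\hat u_1+\zeta^{2i}\hat u_2 .$$
This is an invertible linear change of variables. It turns the shift $u_i\mapsto u_{i+1}$ into $\hat u_i\mapsto\zeta^i\hat u_i$. It turns $u_i\mapsto\zeta^{-i}u_i$ into the shift $\hat u_i\mapsto\hat u_{i+1}$. Also,
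$$u_0u_1u_2=\hat u_0^3+\hat u_1^3+\hat u_2^3-3\hat u_0\hat u_1\hat u_2.\tag{1}$$

**Induced modules.** Let $N\lhd G$ have index 3, let $g\notin N$, and let $\chi:N\to k^\times$ be a character. Choose $0\ne x_0\in kN$ on which $N$ acts by $\chi$. It generates a three-dimensional submodule $V_\chi\subset kG$, on which $g^3$ acts as the scalar $\chi(g^3)$.

Let $\alpha$ be an eigenvalue of $g$ on $V_\chi$. It lies in $k$ because $g^e=1$, and $\alpha^3=\chi(g^3)$. So the vectors $x_i=\alpha^{-i}g^ix_0$ depend only on $i$ modulo 3, and they form a basis of $N$-eigenvectors. The *cyclic ratios* $a_i=x_{i+1}/x_i$ generate $R(V_\chi)$ and satisfy
$$ga_i=a_{i+1},\qquad a_0a_1a_2=1.\tag{2}$$

## 3. Types (A) and (B)

### Type (A)

Let $N$ be abelian and normal of index 3, and let $g\notin N$. Then $kG=\bigoplus_\chi V_\chi$, where $\chi$ runs over the characters of $N$. Let $K$ be the corresponding field in Lemma 2.

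Let $M\subset K^\times$ be the group generated by the cyclic ratios of all the $V_\chi$. It is the group of Laurent monomials in a set of algebraically independent generators of $K$. Since $N$ scales each monomial, $K^N$ is generated by the $g$-stable subgroup $M_0$ of $N$-invariant monomials.

By (2), $m\cdot g(m)\cdot g^2(m)=1$ for all $m\in M$. Thus $M_0$ is a finitely generated torsion-free module over the principal ideal domain $\mathbb Z[t]/(1+t+t^2)$, and so it is free. Hence $K^N$ has algebraically independent generators $m_1,g(m_1),\dots,m_r,g(m_r)$.

For each $m=m_j$, put
$$d=1+m+m\,g(m),\qquad (u_0,u_1,u_2)=\frac1d\,\bigl(1,\ m,\ m\,g(m)\bigr).$$
Then $g(d)=d/m$, so $gu_i=u_{i+1}$. Since $\hat u_0=1/3$, we have $k(m,g(m))=k(\hat u_1,\hat u_2)$. Thus $K^N$ is generated by $2r$ semi-invariants. Fischer's criterion and Lemma 2 show that $k(G)$ is rational.

### Type (B)

Let $\rho\in k$ be a primitive 27th root of unity. Inducing the character $\sigma\mapsto\rho$ gives a faithful module $V\subset kG$. It has a basis $x_i$, $i\in\mathbb Z/9$, with
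$$\sigma x_i=\rho^{7^i}x_i,\qquad\tau x_i=x_{i+1}.$$
The $\sigma$-invariant Laurent monomials generate $k(V)^{\langle\sigma\rangle}$ and have index 27 among all Laurent monomials. They include
$$y_i=x_ix_{i+1}x_{i+3},$$
because $1+7+7^3=13\cdot27$.

The exponent matrix of the $y_i$ is a circulant. Computed with complex roots of unity, its determinant is
$$\prod_{\theta^9=1}(1+\theta+\theta^3)=\prod_{\omega^3=1}\bigl((1+\omega)^3+\omega\bigr)=9\,\bigl|e^{2\pi i/3}-1\bigr|^2=27.$$
Hence $k(V)^{\langle\sigma\rangle}=k(y_0,\dots,y_8)$. The element $\tau$ permutes the $y_i$, so it is diagonalizable over $k$ on their span. Fischer's criterion and Lemma 2 show that $k(G)$ is rational.

## 4. Type (C): a quadric

Let
$$D=\begin{pmatrix}1&0&0\\0&\zeta&0\\0&0&\zeta^2\end{pmatrix},\qquad S=\begin{pmatrix}0&0&1\\1&0&0\\0&1&0\end{pmatrix},\qquad\text{so that}\quad DS=\zeta SD.$$
The nine matrices $D^iS^j$ form a basis of $M_3(k)$, and all except $I$ have trace zero.

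Choose $\lambda\in k$ with $\lambda^3=\zeta^\varepsilon$. This is possible because $9\mid e$ when $\varepsilon=1$. The formulas
$$h_1T=\lambda DT,\quad g_1T=ST,\quad h_2T=TS,\quad g_2T=TD,\quad zT=\zeta T$$
respect the relations in (C), so they define a representation of $G$ on $M_3(k)$. It is faithful on the centre, hence faithful. It is irreducible, because a submodule is a two-sided ideal. Its dual $V$ therefore embeds in $kG$.

By Lemma 2, it suffices to show that $K^G$ is rational, where $K=R(T)$ is the field of ratios of entries of a generic matrix $T$. This field has transcendence degree 8. The group $G$ acts on it through the substitutions $T\mapsto PTQ$ with $P,Q\in\langle D,S\rangle$. The normal subgroup $N=\langle g_2,h_2\rangle$ acts through the right multiplications, which give nine distinct automorphisms of $K$.

**Step 1: the field $K^N$.** Define two matrices over $K$ by
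$$X=TDT^{-1},\qquad Y=TST^{-1},$$
and let $F$ be the compositum of $R(X)$ and $R(Y)$. A substitution $T\mapsto TQ$ multiplies $X$ and $Y$ by cube roots of unity, so $F\subset K^N$.

Only scalar matrices commute with both $D$ and $S$. So $T$ is, up to a scalar, the only solution $U$ of the linear system
$$XU=UD,\qquad YU=US.$$
Hence the entries of $X$ and $Y$ generate $K$. Since $\det X=\det Y=1$, the field $K$ is obtained from $F$ by adjoining two cube roots. Therefore $[K:F]\le9=[K:K^N]$, and $K^N=F$.

**Step 2: semi-invariants.** Put $(W_1,W_2,W_3,W_4)=(D,S,DS,DS^2)$, and take coordinates in the basis $I,W_1^{\pm1},\dots,W_4^{\pm1}$ of $M_3(k)$. A substitution $T\mapsto PT$ conjugates $X$ and $Y$ by $P$, and conjugation by $P$ scales each basis matrix. So all coordinates of $X$ and $Y$ are semi-invariants of $G$, and so are their ratios. It remains to generate $F$ by eight such ratios.

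**Step 3: six ratios suffice for $X$.** The characteristic polynomial of $X$ is $t^3-1$. In particular $\operatorname{tr}X=0$, so
$$X=\sum_{j=1}^4\bigl(\xi_jW_j+\eta_jW_j^{-1}\bigr).$$
For any matrix of this form, the coefficient of $t$ in the characteristic polynomial is $-3\sum\xi_j\eta_j$. In characteristic zero this follows from $\operatorname{tr}X^2=6\sum\xi_j\eta_j$. It is then a polynomial identity over $\mathbb Z[\zeta]$, so it holds over $k$, even in characteristic 2. Therefore
$$\xi_1\eta_1+\xi_2\eta_2+\xi_3\eta_3+\xi_4\eta_4=0.\tag{3}$$
The function $\xi_1$ is nonzero, since it equals 1 at $T=I$. So (3) eliminates $\eta_1$, and $R(X)$ is generated by the six ratios $\xi_j/\xi_1$ and $\eta_j/\xi_1$ with $j=2,3,4$.

**Step 4: two more suffice for $Y$.** The matrix $Y$ solves $XU=\zeta UX$. After division by $\xi_1$, this is a linear system over $R(X)$ in the nine coordinates of $U$. Its rank is 6, because $X$ is conjugate to $D$, and the solutions of $DU=\zeta UD$ are the products of $S$ with diagonal matrices.

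Hence all coordinates of $Y$ are $R(X)$-linear combinations of some three of them. These three are not all zero, and two of their ratios generate $F$ over $R(X)$.

Thus $K^N$ has transcendence degree 8 and is generated by eight semi-invariants. By Fischer's criterion, $K^G$ is rational.

## 5. Type (D): a cubic

**Step 1: the action.** The subgroups $N=\langle h,c,z,w\rangle$ and $H=\langle g,c,z,w\rangle$ are normal of index 3. The quotients $N/\langle w\rangle$ and $H/\langle z\rangle$ are abelian of exponent dividing $e$. So there are characters $\chi:N\to k^\times$ and $\psi:H\to k^\times$ with
$$\chi:(c,z,w)\mapsto(1,\zeta,1),\qquad\psi:(c,z,w)\mapsto(1,1,\zeta).$$
The submodules $V_\chi$ and $V_\psi$ of $kG$ have different central characters, so their sum is direct. It is faithful on the centre, hence faithful.

Let $x_i$ and $y_i$ be their bases from §2, formed using $g$ and $h$ respectively. Let $a_i=x_{i+1}/x_i$ and $b_i=y_{i+1}/y_i$ be the cyclic ratios. By Lemma 2, it suffices to show that $K^G$ is rational, where $K=k(a,b)$. This field has transcendence degree 4, and $z,w$ act trivially on it.

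The relations $cg=gcz$ and $ch=hcw$ give $cx_i=\zeta^ix_i$ and $cy_i=\zeta^iy_i$. Since $hg=ghc$, the eigenvalue of $h$ on $x_{i+1}$ is $\zeta^i$ times its eigenvalue on $x_i$. Since $gh=hgc^{-1}$, the eigenvalue of $g$ on $y_{i+1}$ is $\zeta^{-i}$ times its eigenvalue on $y_i$. With $v=\hat b$, the action is therefore
$$\begin{array}{c|ccc} & g&h&c\\\hline a_i&a_{i+1}&\zeta^ia_i&\zeta a_i\\ b_i&\zeta^{-i}b_i&b_{i+1}&\zeta b_i\\ v_i&v_{i+1}&\zeta^iv_i&\zeta v_i\end{array}$$
The point is that $a$ and $v$ transform in the same way. The table also shows that $[K:K^N]=9$.

**Step 2: the field $K^N$.** The field $R(v)=R(b)$ has transcendence degree 2, because $k(b)$ is obtained from it by adjoining a cube root. In particular, no $v_i$ is zero. Put
$$s_i=a_{i+1}/v_i,\qquad q_i=v_{i+1}/v_i.$$
These six elements are fixed by $c$ and multiplied by $\zeta$ under $h$, while $g$ shifts their indices. So the field $F=R(s,q)$ of all their ratios lies in $K^N$.

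Since $q_0q_1q_2=1$, adjoining one cube root to $F$ gives $k(s,q)=R(a,v)$. Since $a_0a_1a_2=1$, adjoining a second gives $k(a,v)=K$. Therefore $[K:F]\le9$, and $K^N=F$.

**Step 3: the equation.** By (1) and (2),
$$a_0a_1a_2=1=b_0b_1b_2=v_0^3+v_1^3+v_2^3-3v_0v_1v_2.$$
Divide by $v_0v_1v_2$, and use $q_i^2q_{i-1}=v_{i+1}^3/(v_0v_1v_2)$. This gives
$$s_0s_1s_2=\sum_iq_i^2q_{i-1}-3q_0q_1q_2.$$
Put $p=\hat q$. Then
$$\sum_iq_i^2q_{i-1}=3\sum_{l+m+n\equiv0\ (\mathrm{mod}\ 3)}\zeta^{-n}p_lp_mp_n=3\bigl(p_0^3+\zeta^2p_1^3+\zeta p_2^3\bigr),$$
since the terms in $p_0p_1p_2$ add up to a multiple of $1+\zeta+\zeta^2=0$. Now apply (1) to $q_0q_1q_2$. The terms in $p_0^3$ cancel, leaving
$$s_0s_1s_2=9\,p_0p_1p_2+3(\zeta^2-1)\,p_1^3+3(\zeta-1)\,p_2^3.\tag{4}$$

**Step 4: elimination.** The elements $q_0,q_1$ generate $R(v)$, so they are algebraically independent. Hence $q_0$, $q_1$ and $q_2=(q_0q_1)^{-1}$ are linearly independent over $k$, and so $p_1p_2\ne0$.

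Equation (4) is homogeneous and is linear in $p_0$. It therefore eliminates $p_0$, and
$$K^N=R(s_0,s_1,s_2,p_1,p_2)=k\Bigl(\frac{\hat s_0}{p_1},\ \frac{\hat s_1}{p_1},\ \frac{\hat s_2}{p_1},\ \frac{p_2}{p_1}\Bigr).$$
These four generators are fixed by $N$. They are eigenvectors of $g$, because $g$ shifts the triples $s$ and $q$. By Fischer's criterion, $K^G$ is rational.

This settles the last of the four types and proves the Theorem. ∎
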